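\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\cyl}{Cyl}
\DeclareMathOperator{\refl}{refl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On Mirror Symmetry in Convex Bodies Beyond the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mirror symmetry of a convex body is the largest fraction of its volume occupied by a subset that is symmetric about a hyperplane. Its smallest value in $\R^n$ was known to lie between $1/(2n)$ and $0.80474$. Let $c_n=\Gamma(\frac n2)/(\sqrt\pi\,\Gamma(\frac{n+1}2))$. We show that every convex body in $\R^n$ contains a right cylinder with at least $(1-1/n)^{n-1}c_n$ of its volume, and that this constant is best possible whenever there is a Hadamard matrix of order $n+1$. The extremal bodies are thin simplices, whose mirror symmetry is at most $c_n$ in the limit. For large $n$, we place the smallest mirror symmetry between $0.606/\sqrt n$ and $0.798/\sqrt n$. Finally, in three dimensions, we show that the mirror symmetry can be as low as $1/2+o(1)$, while the central symmetry always exceeds $0.44$.
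\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A typical convex body has no symmetry at all, yet convexity forces it to contain large symmetric pieces. The size of the largest such piece is one of the oldest measures of symmetry. Surveys of the subject can be found in \cite{Gru} and \cite{Toth}.

We write $|\cdot|$ for volume in the appropriate dimension, and also for the Euclidean length of a vector. Following Chakerian and Stein \cite{CS}, for a convex body $K\subset\R^n$ and an integer $0\le k<n$, let
\begin{equation*}
\sym_k(K)=\max_{\mathcal L}\frac{|K\cap\refl_{\mathcal L}(K)|}{|K|}\,,\qquad \sigma(n,k)=\inf_{K}\sym_k(K)\,,
\end{equation*}
where $\mathcal L$ runs over the $k$-dimensional flats and $\refl_{\mathcal L}$ is the orthogonal reflection in $\mathcal L$.

For $k=0$, this is the Kovner--Besicovitch measure of central symmetry. A conjecture going back to F\'ary and R\'edei \cite{FR} says that simplices minimize it, which would give $\sigma(3,0)=1/2$. Bielecki and Radziszewski \cite{BR} proved $\sigma(3,0)\ge2/9$, and Ball's volume ratio inequality \cite{Ball} gives $\sigma(3,0)\ge\pi/(6\sqrt3)\approx0.302$.

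For $k=n-1$, we obtain a measure of mirror symmetry, which has also been studied in connection with chirality \cite{GG}. Chakerian and Stein proved $\sigma(n,n-1)\ge1/(2n)$. Goenka, Moore, Sun and White \cite{GMSW} found thin quadrilaterals showing $\sigma(2,1)\le\frac13(1+\sqrt2)<0.80474$, and extended this bound to every dimension. They asked whether $\sigma(n,n-1)$ stays away from zero as $n$ grows, and whether $\sigma(n,n-1)>\sigma(n,0)$ for $3\le n\le10$.

The simplest mirror symmetric bodies are the \emph{right cylinders}, that is, the sums $B+I$ of a segment $I$ and a convex body $B$ in a hyperplane orthogonal to $I$. Let $\cyl(K)$ be the largest volume of a right cylinder in $K$ divided by $|K|$, and let $\zeta(n)=\inf_K\cyl(K)$. Clearly $\zeta(n)\le\sigma(n,n-1)$. In the plane these cylinders are rectangles, and Radziszewski \cite{Rad} showed that $\zeta(2)=1/2$. Our first result determines $\zeta(n)$ exactly in infinitely many dimensions, and asymptotically in all of them. Set
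\begin{equation*}
c_n=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n+1}2)}=\frac{\Gamma(n)}{2^{n-1}\,\Gamma(\frac{n+1}2)^2}\sim\sqrt{\frac2{\pi n}}\,.
\end{equation*}

\begin{theorem}
\label{thm:cyl}
For every $n\ge2$,
\begin{equation*}
\zeta(n)\ge\Big(1-\frac1n\Big)^{n-1}c_n\,.
\end{equation*}
Equality holds if there is a Hadamard matrix of order $n+1$, and the ratio of the two sides tends to $1$ as $n\to\infty$. In particular, $\zeta(3)=2/9$.
\end{theorem}

The bodies that show sharpness are simplices whose widths in $n$ suitable directions live on $n$ different scales. They have very little mirror symmetry of any kind, and we show that no convex body has much less.

\begin{theorem}
\label{thm:mirror}
If $n\ge3$ and there is a Hadamard matrix of order $n+1$, then
\begin{equation*}
\sigma(n,n-1)\le c_n=\frac1{2^{n-1}}\binom{n-1}{(n-1)/2}\,.
\end{equation*}
In particular, $\sigma(3,2)\le1/2$. As $n\to\infty$ through all integers,
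\begin{equation*}
\frac{1-o(1)}{\sqrt{en}}\le\sigma(n,n-1)\le(1+o(1))\sqrt{\frac2{\pi n}}\,.
\end{equation*}
\end{theorem}

Theorem~\ref{thm:mirror} answers the first question of \cite{GMSW} in the negative. The two bounds differ by the factor $\sqrt{2e/\pi}<1.32$. We believe that $\sigma(n,n-1)=c_n$ in the Hadamard dimensions, but we have not been able to prove it.

As for the second question, Theorem~\ref{thm:cyl} gives $\sigma(n,n-1)>0.114$, $0.106$ and $0.100$ for $n=8,9,10$. By \cite{FR}, the simplex has central symmetry below $0.109$, $0.081$ and $0.060$ in these dimensions, so the separation holds there. In dimension three the picture is different: by Theorem~\ref{thm:mirror}, the inequality $\sigma(3,2)>\sigma(3,0)$ would disprove the F\'ary--R\'edei conjecture. Our last result is a step towards that conjecture.

\begin{theorem}
\label{thm:central}
Every convex body in $\R^3$ has central symmetry at least $0.442$. Therefore, $0.442\le\sigma(3,0)\le1/2$.
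\end{theorem}

The exact value of $\sigma(3,0)$, and the separation for $3\le n\le7$, are not settled here.

Section~\ref{sec:mirror} contains the proofs of Theorems~\ref{thm:cyl} and \ref{thm:mirror}. Their lower bounds rely on the recent centered logarithmic Brunn--Minkowski inequality \cite{LSX}, which is used nowhere else. Theorem~\ref{thm:central} is proved in Section~\ref{sec:central}. For standard facts on support functions $h_K$ and mixed volumes $V$, see \cite{Sch}.

\section{Mirror symmetry in higher dimensions}
\label{sec:mirror}

We first find large symmetric sets in an arbitrary body, and then construct the extremal simplices.

\subsection{Lower Bound}

Our plan is to build one convex set $W$ that fits, after scaling, into many parallel slices of $K$. A variational principle then selects a direction in which two of these copies lie exactly above one another.

For a continuous, positively $1$-homogeneous function $h$ on $\R^d$ that is positive off the origin, let $[h]=\{x:\ip xu\le h(u)\text{ for all }u\}$. Note that $h_{[h]}\le h$. The following inequality was conjectured for symmetric bodies in \cite{BLYZ} (see \cite{BK} for the centered form), proved in the symmetric case in \cite{OAI}, and proved in general by Liu, Sun and Xiong.

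\begin{theorem}[\cite{LSX}]
\label{thm:logbm}
Let $A,B\subset\R^d$ be convex bodies with centroids at the origin, and let $0\le\lambda\le1$. Then $|[h_A^{1-\lambda}h_B^\lambda]|\ge|A|^{1-\lambda}|B|^\lambda$.
\end{theorem}

We need this for many bodies at once. It cannot be iterated directly, since $[h_A^{1-\lambda}h_B^\lambda]$ need not be centered, so we pass to Cartesian powers.

\begin{lemma}
\label{lem:many}
Let $A_1,\dots,A_m\subset\R^d$ be convex bodies with centroids at the origin, and let $\omega_1,\dots,\omega_m\ge0$ have sum $1$. Then $|[\prod_j h_{A_j}^{\omega_j}]|\ge\prod_j|A_j|^{\omega_j}$.
\end{lemma}

\begin{proof}
Call a pair $(h,a)$ \emph{good} if there are convex bodies $M_k\subset(\R^d)^k$, invariant under permuting the $k$ factors, such that as $k\to\infty$,
\begin{enumerate}
\item $h_{M_k}(u,0,\dots,0)\le(1+o(1))h(u)$, uniformly in unit vectors $u$;
\item $h_{M_k}(u,u,\dots,u)\le o(k)$, uniformly in unit vectors $u$;
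\item $\liminf|M_k|^{1/k}\ge a$.
\end{enumerate}
The centroid of $M_k$ has the form $(z_k,\dots,z_k)$, and $z_k\to0$ by (2). Translating, we may therefore assume that every $M_k$ has its centroid at the origin.

Each pair $(h_{A_j},|A_j|)$ is good: take $M_k=\{x\in A_j^k:|x_1+\dots+x_k|\le k^{2/3}\}$, which fills a $1-o(1)$ fraction of $A_j^k$ by Chebyshev's inequality. If $(h,a)$ and $(\tilde h,\tilde a)$ are good, with centered witnesses $M_k$ and $\tilde M_k$, then by Theorem~\ref{thm:logbm} the bodies $[h_{M_k}^{1-\lambda}h_{\tilde M_k}^\lambda]$ show that $(h^{1-\lambda}\tilde h^\lambda,a^{1-\lambda}\tilde a^\lambda)$ is good. By induction, $(\prod h_{A_j}^{\omega_j},\prod|A_j|^{\omega_j})$ is good. Finally, if $(h,a)$ is good then $M_k\subset((1+o(1))[h])^k$, and so $|[h]|\ge a$.
\end{proof}

For the rest of this subsection, $d=n-1$, the body $K\subset\R^n$ has volume $1$, and $X$ is a uniform random point of $K$. Given a unit vector $e$, we write points as $(x,t)\in e^\perp\times\R$ and put
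\begin{equation*}
K_t=\{x:(x,t)\in K\}\,,\qquad T=\ip Xe\,.
\end{equation*}
The density of $T$ is $f(t)=|K_t|$, and its entropy is $\ent(T)=-\int f\log f$.

\begin{lemma}
\label{lem:core}
There is a convex body $W\subset e^\perp$ containing the origin, with $|W|\ge\exp(-\ent(T))$, that has the following property. Let $\mu$ be a probability measure on $K$ with barycenter $(x_\mu,t_\mu)$, and suppose that $\mu\ge\varphi(t)\,dx\,dt$ on $K$, where $\varphi>0$ and $\E|\log\varphi(T)|<\infty$. Then
\begin{equation*}
x_\mu+\exp\big(\E\log\varphi(T)\big)\,W\subset K_{t_\mu}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $J$ be the open interval on which $T$ lives. For $t\in J$, let $h_t$ be the support function of $K_t$ about its own centroid. Put $\bar h=\exp\E\log h_T$ and $W=[\bar h]$.

On unit vectors, $h_t(u)$ is continuous in $(t,u)$ and bounded above. It is also at least $1/n$ times the width of $K_t$ in direction $u$, hence at least a constant times the distance from $t$ to $\partial J$. So the integrals $\E\log h_T(u)$ and $\E\log|K_T|$ can be approximated, uniformly in $u$, by replacing the law of $T$ with a finitely supported one. Lemma~\ref{lem:many} now gives $|W|\ge\exp\E\log|K_T|=\exp(-\ent(T))$.

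For each $u$, the function $t\mapsto h_{K_t}(u)$ is concave, and $h_{K_t}(u)-\ip xu\ge0$ on $K$. Using Jensen's inequality twice,
\begin{equation*}
h_{K_{t_\mu}}(u)-\ip{x_\mu}u\ge\int\big(h_{K_t}(u)-\ip xu\big)\,d\mu\ge\E\big[\varphi(T)h_T(u)\big]\ge\exp\big(\E\log\varphi(T)\big)\,\bar h(u)\,.
\end{equation*}
Since $\bar h\ge h_W$, the inclusion follows.
\end{proof}

\begin{prop}
\label{prop:cyl}
$\cyl(K)\ge(1-1/n)^{n-1}c_n$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the compact convex set of affine functions $\ell$ with $0\le\ell\le1$ on $K$, and write $G(\ell)=\exp\E\log\ell(X)$. The function
\begin{equation*}
\ell\mapsto|\nabla\ell|\,\big(G(\ell)+G(1-\ell)\big)^d
\end{equation*}
is upper semicontinuous on $\mathcal A$ by Fatou's lemma. Fix a maximizer $\ell$. It is not constant, so $\nabla\ell=ae$ with $a>0$ and $|e|=1$. Define
\begin{equation*}
S=G(\ell)+G(1-\ell)\,,\qquad p=\frac{d\,G(\ell)}S\,,\qquad q=\frac{d\,G(1-\ell)}S\,,
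\end{equation*}
so that $p,q>0$ and $p+q=d$. For $\psi\in\mathcal A$ we have $|\nabla\psi|\ge\partial_e\psi$, and the AM--GM inequality gives
\begin{equation*}
\big(G(\psi)+G(1-\psi)\big)^d\ge\big(d\,G(\psi)/p\big)^p\big(d\,G(1-\psi)/q\big)^q\,.
\end{equation*}
Both are equalities at $\psi=\ell$. Hence $\ell$ also maximizes the concave function
\begin{equation*}
\psi\mapsto\log\partial_e\psi+p\,\E\log\psi(X)+q\,\E\log(1-\psi(X))
\end{equation*}
over those $\psi\in\mathcal A$ with $\partial_e\psi>0$.

The one-sided derivative at $\ell$ towards the constant function $1/2$ is nonpositive. By monotone convergence, this shows that $1/\ell$ and $1/(1-\ell)$ are integrable on $K$. The constant $1/2$ satisfies all the constraints strictly, so the Kuhn--Tucker theorem applies. It gives nonnegative measures $\nu_-$ on $K\cap\{\ell=0\}$ and $\nu_+$ on $K\cap\{\ell=1\}$ such that the measures
\begin{equation*}
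m_-=\frac p\ell\,dx\,dt+\nu_-\,,\qquad m_+=\frac q{1-\ell}\,dx\,dt+\nu_+
\end{equation*}
on $K$ satisfy
\begin{equation}
\label{eqn:kkt}
\int\psi\,dm_+-\int\psi\,dm_-=\frac{\partial_e\psi}a\qquad\text{for every affine }\psi\,.
\end{equation}
Taking $\psi=1$ shows that $m_+$ and $m_-$ have the same mass $M$. Taking $\psi=\ell$ gives $(M-q)-p=1$, so $M=n$. By \eqref{eqn:kkt}, the barycenters of the probability measures $m_\pm/n$ differ by the vector $e/(na)$.

Apply Lemma~\ref{lem:core} to these two measures. The two scale factors agree:
\begin{equation*}
\frac p{n\,G(\ell)}=\frac q{n\,G(1-\ell)}=\frac d{nS}\,.
\end{equation*}
Thus two slices of $K$ at distance $1/(na)$ contain the same translate of $\frac d{nS}W$, and by convexity
\begin{equation*}
\cyl(K)\ge\frac1{na}\Big(\frac d{nS}\Big)^d\exp(-\ent(T))=\frac1n\Big(\frac d{nS}\Big)^d\exp\big(-\ent(\ell(X))\big)\,.
\end{equation*}
The relative entropy of $\ell(X)$ with respect to the density $y^p(1-y)^q/B(p+1,q+1)$ on $[0,1]$ is nonnegative. This says that
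\begin{equation*}
\exp\big(-\ent(\ell(X))\big)\ge\frac{G(\ell)^pG(1-\ell)^q}{B(p+1,q+1)}=\Big(\frac Sd\Big)^d\frac{n!\,p^pq^q}{\Gamma(p+1)\Gamma(q+1)}\,.
\end{equation*}
The function $p\mapsto p\log p-\log\Gamma(p+1)$ has second derivative $1/p-\sum_{j\ge1}(p+j)^{-2}>0$. So the last fraction is smallest at $p=q=d/2$, and
\begin{equation*}
\cyl(K)\ge\frac{n!}{n^n}\cdot\frac{(d/2)^d}{\Gamma(d/2+1)^2}=\Big(\frac dn\Big)^dc_n\,.\qedhere
\end{equation*}
\end{proof}

For the full mirror symmetry, we use cylinders of all heights about a common axis.

\begin{prop}
\label{prop:inertia}
Let $\mathcal L$ be the hyperplane through the centroid of $K$ orthogonal to an eigenvector of the covariance matrix of $X$. Then $|K\cap\refl_{\mathcal L}(K)|\ge(1-o(1))/\sqrt{en}$, uniformly in $K$.
\end{prop}

\begin{proof}
Put the centroid at the origin, and slice orthogonally to the eigenvector. Scaling $\mathcal L$ and its normal line separately, we may keep $|K|=1$ and arrange $\E T^2=1$. Then $\E[TX]=(0,1)$. Since $T$ is log-concave, $\E|T|^3$ is bounded by an absolute constant, and all implied constants below are absolute.

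For small $s>0$, let $\mu_\pm$ be the probability measures on $K$ with densities
\begin{equation*}
\varphi_\pm(t)=\frac{\sqrt{1+s^2t^2}\pm st}Z\,,\qquad Z=\E\sqrt{1+s^2T^2}\in[1,1+s^2/2]\,.
\end{equation*}
Their barycenters differ by $(0,2s/Z)$, and lie at heights $\pm s+O(s^2)$. Moreover,
\begin{equation*}
\E\log\varphi_\pm(T)=\pm\E\arsinh(sT)-\log Z\ge-s^2/2-O(s^3)\,.
\end{equation*}
Given a small $r>0$, choose $s=r+O(r^2)$ so that the two heights enclose $[-r,r]$. By Lemma~\ref{lem:core} and convexity,
\begin{equation*}
|K_r\cap K_{-r}|\ge\exp\big(-\ent(T)-dr^2/2-O(dr^3)\big)\,.
\end{equation*}
Integrating over $|r|\le n^{-2/5}$ gives $|K\cap\refl_{\mathcal L}(K)|\ge(1-o(1))\exp(-\ent(T))\sqrt{2\pi/n}$. It remains to recall that a random variable of variance $1$ has entropy at most $\frac12\log(2\pi e)$.
\end{proof}

\subsection{Upper bound}

Letting a body become thin is the device behind the planar examples in \cite{BM} and \cite{GMSW}, and a degenerating tetrahedron was used to obstruct folding in \cite[Appendix~A]{BMS}. In higher dimensions, the task is to control all the reflections that survive in the limit. We do this with one estimate that covers every affine reflection of a simplex.

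Let $N=n+1$, $m=\lfloor N/2\rfloor$ and $\Delta=\{z\in[0,\infty)^N:\sum z_i=1\}$. For a nonconstant $\xi\in\R^N$, let $g_\xi$ be the density of $\ip\xi Z$, where $Z$ is uniform in $\Delta$. Let
\begin{equation*}
D(\xi)=\min_{c\in\R}\|\xi-c\one\|_1\,,
\end{equation*}
which equals the sum of the $m$ largest coordinates of $\xi$ minus the sum of the $m$ smallest.

\begin{lemma}
\label{lem:section}
$\|g_\xi\|_\infty\le nm\,c_{2m-1}/D(\xi)$.
\end{lemma}

\begin{proof}
Adding a multiple of $\one$ to $\xi$ translates $g_\xi$ and preserves $D(\xi)$. So it suffices to bound $g_\xi(0)$ when $0$ is interior to the support, and then $g_\xi$ is continuous at $0$. Let $E_1,\dots,E_N$ be independent standard exponential variables. The vector $(E_i)$ has the law of $RZ$, where $R$ is independent of $Z$ and $\E[1/R]=1/n$. Thus $\sum\xi_iE_i$ has density $F(t)=\E[g_\xi(t/R)/R]$, and Fatou's lemma gives $g_\xi(0)\le n\|F\|_\infty$.

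Assume $\xi_1\ge\dots\ge\xi_N$. For $i\le m$, put $\alpha_i=\max\{\xi_i,0\}$, $\beta_i=\max\{-\xi_{N+1-i},0\}$ and $l_i=\alpha_i+\beta_i$. Then $l:=\sum l_i\ge D(\xi)$. The variable $\sum\xi_iE_i$ is the sum of the independent variables $Y_i=\alpha_iE_i-\beta_iE_{N+1-i}$ and an independent remainder. Dropping the remainder cannot decrease the supremum of the density.

If $l_i>0$, the symmetric decreasing rearrangement of the density of $Y_i$ is $l_i^{-1}\exp(-2|t|/l_i)$, whose Fourier transform is $(1+l_i^2y^2/4)^{-1}$. By the rearrangement inequality \cite{BLL}, the supremum of a convolution of densities is at most the value at $0$ of the convolution of their rearrangements. Hence
\begin{equation}
\label{eqn:fourier}
\|F\|_\infty\le\frac1{2\pi}\int_\R\prod_{i=1}^m\frac1{1+l_i^2y^2/4}\,dy\,.
\end{equation}

We claim that, for fixed $l$, the right side is largest when all $l_i$ are equal. Fix $s=l_i+l_j>0$ and put $\rho=l_il_j/4$. The product of the two corresponding factors is
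\begin{equation*}
k_\rho(y)=\frac1{(1-\rho y^2)^2+s^2y^2/4}\,,
\end{equation*}
and $\int k_\rho=2\pi/s$ does not depend on $\rho$. For $\rho'>\rho$, the difference $k_{\rho'}-k_\rho$ is nonnegative when $y^2\le2/(\rho+\rho')$ and nonpositive otherwise. The remaining factors are nonincreasing in $|y|$, so moving $l_i$ and $l_j$ towards each other does not decrease the integral. Finitely many such moves prove the claim. The right side of \eqref{eqn:fourier} is therefore at most
\begin{equation*}
\frac m{\pi l}\int_\R\frac{dy}{(1+y^2)^m}=\frac{m\,c_{2m-1}}l\,.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}
\label{lem:skew}
Let $\xi,\theta\in\R^N$ satisfy $\ip\one\theta=0$ and $\ip\xi\theta=1$. Let $R(z)=z-2\ip\xi z\theta$, and put
\begin{equation*}
\Lambda=\frac{2m\,c_{2m-1}}{D(\xi)\|\theta\|_1}\,.
\end{equation*}
Then $|\Delta\cap R(\Delta)|\le\Lambda|\Delta|$. Moreover, any set $B+[-s,s]\theta\subset\Delta$ with $B\subset\xi^\perp$ has volume at most $(1-1/n)^{n-1}\Lambda|\Delta|$.
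\end{lemma}

\begin{proof}
Write points of the affine hull of $\Delta$ as $w+s\theta$ with $w\in\xi^\perp$. Normalize the measure on the slices $s=\text{const}$ so that the slice of $\Delta$ has measure $g_\xi(s)$. Both $w+s\theta$ and $w-s\theta$ lie in $\Delta$ exactly when $w_i\ge|s\theta_i|$ for all $i$. These inequalities define a translate of $(1-|s|\,\|\theta\|_1)\Delta$, or the empty set if $|s|\,\|\theta\|_1>1$. So the slice of $\Delta\cap R(\Delta)$ at level $s$ has measure at most
\begin{equation*}
(1-|s|\,\|\theta\|_1)_+^{n-1}\|g_\xi\|_\infty\,.
\end{equation*}
For the first claim, integrate over $s$ and use Lemma~\ref{lem:section}. For the second, multiply by $2s$ and note that the maximum occurs at $s=1/(n\|\theta\|_1)$.
\end{proof}

We now choose a Euclidean structure in which $D(\xi)\|\theta\|_1$ is large for every orthogonal reflection. Let $\eta(N)$ be the least $\eta$ for which some orthogonal $N\times N$ matrix has all its entries of absolute value between $(1-\eta)/\sqrt N$ and $(1+\eta)/\sqrt N$. Thus $\eta(N)=0$ exactly when there is a Hadamard matrix of order $N$. The next lemma is proved in Appendix~\ref{app:flat}.

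\begin{lemma}
\label{lem:flat}
$\eta(N)\to0$ as $N\to\infty$.
\end{lemma}

\begin{prop}
\label{prop:upper}
Suppose $\eta=\eta(n+1)<1$, and put $\kappa=(1+\eta)^3/(1-\eta)$. Then
\begin{equation*}
\sigma(n,n-1)\le\kappa\,c_{2m-1}\qquad\text{and}\qquad\zeta(n)\le(1-1/n)^{n-1}\kappa\,c_{2m-1}\,.
\end{equation*}
\end{prop}

\begin{proof}
Take a matrix $(o_{ki})$ attaining $\eta$, with rows indexed by $0,\dots,n$. Changing the signs of columns, we may assume that row $0$ is positive. Define vectors $a_k=(o_{ki}/o_{0i})_i$ and $b_k=(o_{ki}o_{0i})_i$. They form dual bases with $a_0=\one$, and
\begin{equation*}
\|a_k\|_\infty\|b_j\|_\infty\le\kappa/N\qquad\text{for all }j,k\,.
\end{equation*}
For $0<\ve<1/n$, consider the simplex
\begin{equation*}
K_\ve=\big\{\big(\ve\ip{a_1}z,\,\ve^2\ip{a_2}z,\,\dots,\,\ve^n\ip{a_n}z\big):z\in\Delta\big\}\subset\R^n\,.
\end{equation*}
Let $\omega\in\R^n$ be a unit vector. Pulled back to $\Delta$, the reflection in $\{x:\ip\omega x=c\}$ becomes the map $R$ of Lemma~\ref{lem:skew}, with
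\begin{equation*}
\xi=\sum_{k=1}^n\omega_k\ve^ka_k-c\one\,,\qquad\theta=\sum_{k=1}^n\omega_k\ve^{-k}b_k\,.
\end{equation*}
Pairing $\xi$ with $b_j$, which is orthogonal to $\one$, and pairing $\theta$ with $a_k$, we obtain
\begin{equation*}
D(\xi)\|\theta\|_1\ge\frac N\kappa\,Q\,,\qquad\text{where }Q=\max_{1\le j,k\le n}|\omega_j\omega_k|\,\ve^{j-k}\,.
\end{equation*}
We claim that $Q\ge1-n\ve$. Suppose $Q<1$, and let $|\omega_k|$ be maximal. For $j\ne k$ we have $\omega_j^2\le|\omega_j\omega_k|\le Q\ve^{|j-k|}\le\ve$, so indeed $Q\ge\omega_k^2\ge1-n\ve$.

Hence $\Lambda\le\kappa\,c_{2m-1}/(1-n\ve)$ for every hyperplane. A right cylinder in $K_\ve$ pulls back to a set of the form $B+[-s,s]\theta$, where the reflection is the one in its middle hyperplane. Both bounds now follow from Lemma~\ref{lem:skew} by letting $\ve\to0$.
\end{proof}

In the Hadamard case, $\kappa=1$ and $2m-1=n$. In general, $\kappa\,c_{2m-1}=(1+o(1))c_n$ by Lemma~\ref{lem:flat}. Thus Propositions~\ref{prop:cyl} and \ref{prop:upper} prove Theorem~\ref{thm:cyl}, and Propositions~\ref{prop:inertia} and \ref{prop:upper} prove Theorem~\ref{thm:mirror}.

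\section{Central symmetry in three dimensions}
\label{sec:central}

The main obstacle in the central problem is that the best center is hard to locate. We avoid locating it by passing to a translation invariant statement about mixed volumes. Call a polytope in $\R^3$ \emph{generic} if any three of its facet normals are linearly independent.

\begin{prop}
\label{prop:mixed}
For every generic polytope $K\subset\R^3$ of volume $1$, there is a convex body $L=-L$ with $|L|\ge0.442\,V(K,K,L)^3$.
\end{prop}

We first explain why this is enough.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
By continuity, it suffices to treat a generic polytope $P$. Translate it so that $|P\cap(2z-P)|$ is largest at $z=0$, and let $C=P\cap(-P)$. Since $P$ has no parallel facets, exactly one facet from each opposite pair of facets of $C$ lies in $\partial P$. Let these facets have areas $\alpha_i$ and outer unit normals $u_i$. Differentiating in $z$ gives $\sum\alpha_iu_i=0$, and the $u_i$ span $\R^3$. By Minkowski's existence theorem, there is a generic polytope $K$ with facet normals $u_i$ and facet areas $2\alpha_i$. Rescale everything so that $|K|=1$.

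By construction, $V(K,K,P)=|C|$, and $V(K,K,L)=V(C,C,L)$ whenever $L=-L$. Minkowski's inequality gives $|P|\le|C|^3$ and $|C|^2|L|\le V(K,K,L)^3$. With $L$ from Proposition~\ref{prop:mixed}, we conclude that $|C|/|P|\ge|C|^{-2}\ge0.442$.
\end{proof}

Fix a generic polytope $K$ of volume $1$ with centroid at the origin. Let $v_1,\dots,v_r$ be its outer facet normals, scaled so that $|v_i|$ is one third of the area of the facet. Then $\sum v_i=0$ and $V(K,K,L)=\sum h_L(v_i)$. Put
\begin{equation*}
w=V(K,K,-K)\,,\qquad M=\tfrac12(K-K)\,,\qquad H=3\conv\Big\{\sum_{i<j}v_{\pi(i)}\times v_{\pi(j)}:\pi\in S_r\Big\}\,.
\end{equation*}
We have $1\le w\le3$, by Minkowski's inequality and the inclusion $-K\subset3K$. Reversing $\pi$ shows that $H=-H$. The body $H$ is a mixed fiber polytope in the spirit of McMullen \cite{McM}; for a tetrahedron it is the octahedron $2(K\cap-K)$. We were led to it by the proof of Godbersen's conjecture by Kotrbat\'y and Mouamine (see \cite{FK}). The use of Berwald's inequality below follows Saroglou's treatment of second projection bodies \cite{Sar}.

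\begin{lemma}
\label{lem:sandwich}
$M\subset H\subset2K$.
\end{lemma}

\begin{proof}
Fix a unit vector $u$. Let $K_t$, for $t_0\le t\le t_1$, be the slices of $K$ orthogonal to $u$, and let $f(t)=|K_t|$. By the coarea formula, the edges of the polygon $\Sigma=\int K_t\,dt$ are the projections of the vectors $3v_i$ to $u^\perp$, turned through a right angle. Among closed polygons with given edge vectors, the convex one has the largest signed area. Hence
\begin{equation*}
h_H(u)=\frac23|\Sigma|=\frac23\iint V(K_s,K_t)\,ds\,dt\,.
\end{equation*}
We have $V(K_s,K_t)\ge\sqrt{f(s)f(t)}$. As $\sqrt f$ is concave, Berwald's inequality \cite{Ber} gives $(\int\sqrt f)^2\ge\frac34(t_1-t_0)\int f$. Thus $h_H(u)\ge\frac12(t_1-t_0)=h_M(u)$.

If $t$ is not the height of a vertex, the concave function $s\mapsto V(K_s,K_t)$ has value $f(t)$ and derivative $f'(t)/2$ at $s=t$. Bounding it by its tangent and integrating by parts,
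\begin{equation*}
|\Sigma|=2\iint_{s>t}V(K_s,K_t)\le\int\Big(2(t_1-t)f+\tfrac12(t_1-t)^2f'\Big)dt\le3\int(t_1-t)f\,dt=3t_1\,.
\end{equation*}
Thus $h_H(u)\le2h_K(u)$.
\end{proof}

The next inequality, which is an equality for tetrahedra, says that $H$ is much larger than $M$ when $K$ is very asymmetric.

\begin{lemma}
\label{lem:trace}
$V(K,-K,H)\ge4w-6$.
\end{lemma}

\begin{proof}
For convex bodies $A,B$ and a polytope $H$ in $\R^3$, one has
\begin{equation*}
V(A,B,H)=\frac16\sum_E|E|\int_{E^*}(h_Ah_B-h_A'h_B')\,,
\end{equation*}
where $E$ runs over the edges of $H$, $E^*$ is the arc of unit outer normals along $E$, and primes denote derivatives along the arc; see \cite[Section~5]{SvH}. Here $|E|$ is the size of the jump of $\nabla h_H$ across $E^*$.

For $i\ne j$, let $\Gamma_{ij}$ be the arc of unit vectors in the cone spanned by $v_i$ and $-v_j$. Distinct arcs meet in finitely many points. The vertex of $H$ in direction $u$ is determined by the cyclic order of the projections of the $v_i$ to $u^\perp$. This order changes only when $u$ crosses some $\Gamma_{ij}$. There $v_i$ and $v_j$ trade places, and the vertex moves by $\pm6\,v_i\times v_j$. Therefore
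\begin{equation*}
V(-K,K,H)=\sum_{i\ne j}I_{ij}(h_{-K},h_K)\,,\qquad I_{ij}(\phi,\psi)=|v_i\times v_j|\int_{\Gamma_{ij}}(\phi\psi-\phi'\psi')\,.
\end{equation*}

For each $i$, choose $q_i\in K$ minimizing $\ip{v_i}\cdot$. Fix $i\ne j$ and abbreviate $a=v_i$, $b=-v_j$, $p=-q_i$, $q=q_j$. Let $b^\perp$ be the component of $b$ orthogonal to $a$, and $a^\perp$ the component of $a$ orthogonal to $b$. Identifying a vector $y$ with the function $\ip y\cdot$, integration by parts gives
\begin{equation*}
I_{ij}(\phi,y)=\phi(a)\ip y{b^\perp}+\phi(b)\ip y{a^\perp}
\end{equation*}
for every $1$-homogeneous Lipschitz function $\phi$. Now take $\phi=h_{-K}-p$ and $\psi=h_K-q$. Both are nonnegative, and $\phi(a)=\psi(b)=0$. Along the arc from $a$ to $b$, the measure $\psi''+\psi$ is nonnegative, and $\psi'\le0$ at the endpoint. Integrating by parts again gives $I_{ij}(\phi,\psi)\ge0$. Hence
\begin{align*}
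I_{ij}(h_{-K},h_K)&\ge I_{ij}(h_{-K},q)+I_{ij}(\psi,p)\\
&=\ip pa\ip qb-\ip qa\ip pb+h_{-K}(b)\ip q{a^\perp}+h_K(a)\ip p{b^\perp}\,.
\end{align*}
The last expression vanishes for $i=j$, so we may sum it over all pairs. Its third term is linear in $v_i$ for fixed $j$, and its fourth term is linear in $v_j$ for fixed $i$, so both sum to zero. We are left with
\begin{equation*}
V(K,-K,H)\ge(\tr U)^2-\tr(U^2)\,,\qquad\text{where }Ux=-\sum_i\ip{v_i}xq_i\,.
\end{equation*}

Note that $\tr U=\sum h_K(-v_i)=w$. For $x\in K$, the numbers $h_K(v_i)-\ip{v_i}x$ are nonnegative and have sum $1$. So the affine map $x\mapsto\sum(h_K(v_i)-\ip{v_i}x)q_i$ sends $K$ into itself. Its linear part is $U$, and therefore the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $U$ lie in the closed unit disc. Whether they are all real or include a conjugate pair, it follows that $\sum_{k<l}(1-\lambda_k)(1-\lambda_l)\ge0$. This gives $(\tr U)^2-\tr(U^2)=2\sum_{k<l}\lambda_k\lambda_l\ge4w-6$.
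\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
By Lemma~\ref{lem:sandwich}, $V(K,K,H)\le2$. Dilate $H$ to a body $\tilde H\supset H\supset M$ with $V(K,K,\tilde H)=2$, and put $\delta=3-w\in[0,2]$. Expanding $M$ and using Lemma~\ref{lem:trace},
\begin{equation*}
V(K,K,M)=2-\frac\delta2\,,\qquad|M|=\frac{10-3\delta}4\,,\qquad V(M,M,\tilde H)=\frac{2+V(K,-K,\tilde H)}2\ge4-2\delta\,.
\end{equation*}
Let $L=\tau M+(1-\tau)\tilde H$ with $0\le\tau\le1$. By monotonicity of mixed volumes, we have $|L|\ge\tau^3|M|+(1-\tau^3)V(M,M,\tilde H)$. Hence
\begin{equation*}
\frac{|L|}{V(K,K,L)^3}\ge\Theta(\tau,\delta):=\frac{2\big(16-8\delta-\tau^3(6-5\delta)\big)}{(4-\tau\delta)^3}\,.
\end{equation*}
For fixed $\tau$, the numerator is affine in $\delta$ and the denominator is positive and convex. So $\Theta\ge0.442$ holds on an interval of values of $\delta$ once it holds at the endpoints. The following table, with values rounded down, covers $[0,2]$.
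\begin{equation*}
\begin{array}{c|c|c}
\tau&\text{interval}&\Theta\text{ at the endpoints}\\\hline
2/3&[0,\,3/5]&0.444,\ 0.442\\
4/5&[3/5,\,4/5]&0.443,\ 0.452\\
1&[4/5,\,2]&0.463,\ 1
\end{array}
\end{equation*}
This completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:flat}}
\label{app:flat}

We combine Kronecker products with a reduction of the order, a device used for the same purpose by Jaming and Matolcsi \cite{JM}. Hadamard matrices of orders $2$ and $12$ exist, so $\eta(qN)\le\eta(N)$ for $q\in\{2,12\}$. Next, suppose that
\begin{equation*}
\begin{pmatrix}\alpha&b^{\mathsf T}\\ c&D\end{pmatrix}
\end{equation*}
is orthogonal of order $N$, where after a change of sign $\alpha\ge0$. The relations $D^{\mathsf T}D=I-bb^{\mathsf T}$, $D^{\mathsf T}c=-\alpha b$ and $|c|^2=1-\alpha^2$ show that $D-cb^{\mathsf T}/(1+\alpha)$ is orthogonal. If all the original entries are at most $2/\sqrt N$ in absolute value, then the correction changes each entry by at most $4/N$. Thus $\eta(N-1)\le\eta(N)+6/\sqrt N$ whenever $\eta(N)\le1$. One product followed by at most $11$ reductions gives
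\begin{equation}
\label{eqn:rec}
\eta(N)\le\eta(\lceil N/q\rceil)+66/\sqrt N\qquad(q\in\{2,12\})\,,
\end{equation}
provided the right side is at most $1$.

Fix a large integer $j$. Since $\log12/\log2$ is irrational, the ratios of consecutive integers of the form $2^a12^b$ tend to $1$. So for every sufficiently large $N$ there are $a,b\ge0$ with $2^j-1<N/(2^a12^b)\le2^j$. Dividing by $2$ or $12$ and rounding up, we obtain a chain $N=N_0,N_1,\dots,N_r=2^j$ with $N_i\ge(2^j-1)2^{r-i}$. As $\eta(2^j)=0$, applying \eqref{eqn:rec} along the chain from its end gives $\eta(N)=O(2^{-j/2})$. Since $j$ is arbitrary, $\eta(N)\to0$. \qed

\end{document}
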